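\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{{\mathcal A}}
\newcommand{\bmo}{{\mathrm{bmo}}}
\newcommand{\BMO}{{\mathrm{BMO}}}

\title{A short proof of the $H_1$-BMO duality for semigroups of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of T. Mei's $H_1$-BMO duality for symmetric Markov semigroups with $\Gamma_2\ge0$. The duality inequality comes from one observation: the area function satisfies $T_tS(T_tf)\le S(f)$. For the converse, we test a functional against its own oscillation and absorb the error. Neither a Markov process nor a John--Nirenberg inequality is needed. The proof of the duality inequality also works on von Neumann algebras.
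\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Stein's Littlewood--Paley theory [St70] describes $L_p$, $1<p<\infty$, in terms of a symmetric Markov semigroup alone. At the endpoint $p=1$, Duong/Yan [DY05] and Hofmann/Mayboroda [HM09] obtained duality theorems from off-diagonal estimates, which require a metric. Mei [M12], building on [M08] and on his work with Junge [JM12], found a duality theorem whose hypotheses involve only the semigroup. The purpose of this article is to simplify its proof.

Let $(T_t)$ be a standard semigroup on a sigma-finite measure space $(\Omega,\mu)$, with gradient form $\Gamma$. Write $\tau f=\int f\,d\mu$ and $M_t=\frac1t\int_0^tT_s\,ds$. The two BMO seminorms are
\[
\|g\|_{\bmo}=\sup_{t>0}\big\|T_t|g|^2-|T_tg|^2\big\|_\infty^{1/2},\qquad
\|g\|_{\BMO}=\sup_{t>0}\big\|T_t|g-T_tg|^2\big\|_\infty^{1/2}.
\]
The Hardy spaces $H_1^S$ and $H_1^G$ are normed by $\|S(f)\|_1$ and $\|G(f)\|_1$, where
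\[
S(f)=\Big(\int_0^\infty T_s\Gamma(T_sf)\,ds\Big)^{1/2},\qquad
G(f)=\Big(\int_0^\infty \Gamma(T_sf)\,ds\Big)^{1/2}.
\]
All spaces are taken modulo invariant functions; Section 1 gives the precise definitions. Mei's result has two parts, which we number as in [M12].

\begin{theorem}\label{A}
Suppose that the standard semigroup $(T_t)$ satisfies $\Gamma_2\ge0$. Then $\bmo\subset(H_1^S)^*$, and for $f\in H_1^S$, $g\in\bmo$,
\[
|\tau(fg)|\le 2^{5/4}\|S(f)\|_1^{1/2}\|G(f)\|_1^{1/2}\|g\|_{\bmo}
\le 2^{3/2}\|S(f)\|_1\|g\|_{\bmo}.
\]
\end{theorem}

\begin{theorem}\label{B}
Suppose moreover that, for some $c_3,c_4,r>0$ and all $t,\varepsilon>0$,
\begin{itemize}
\item[(i)] $\|(T_{t+\varepsilon t}-T_t)f\|_1\le c_3\varepsilon^r\|f\|_1$ for $f\in L_1$;
\item[(ii)] $\|(M_{8t}|T_tf|^2)^{1/2}\|_1\le c_4\|f\|_1$ for $0\le f\in L_1$.
\end{itemize}
Then each $\ell\in(H_1^S)^*$ equals $\tau(\cdot\,g)$ for some $g\in\bmo$ with $\|g\|_{\bmo}\simeq\|\ell\|$. Furthermore $\bmo=\BMO$ and $H_1^G=H_1^S$. The constants in these equivalences depend only on $c_3,c_4,r$.
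\end{theorem}

As in [M08, M12], we start from the weighted Cauchy--Schwarz argument for Fefferman's martingale inequality (see [Ga73, PX97]). The difficulty is to integrate $\Gamma(T_sg)$ against the weight $G(T_sf)$. In [M12] this is done with a truncated area function carrying two time shifts, two differential inequalities for it, a reproducing formula with a free parameter, and an average over that parameter. We dominate the weight by $W_s=S(T_sf)$ instead. Jensen's inequality gives $T_tW_{s+t}\le W_s$, and then one summation by parts produces the $\bmo$ norm. None of the four devices is needed.

For Theorem \ref{B}, [M12] first replaces the quadratic oscillation by an $L_1$ oscillation. This uses a Markov process, a John--Nirenberg inequality for martingales, its transfer to $\bmo$ and then to $\BMO$, and a comparison theorem from [JM12]. The martingale step is delicate when there are jumps, since the conditional $L_p$ oscillations of a general martingale are not comparable for different $p$. We stay with the exponent $2$ and prove directly that
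\[
\|g\|_{\BMO}^2\le C\|g\|_{(H_1^S)^*}\|g\|_{\BMO}+\tfrac12\|g\|_{\BMO}^2 .
\]
The only additional tool is Lemma \ref{emb}, a semigroup form of the Bellman function proof of Carleson's embedding theorem [NTV01]. We retain two elementary arguments from earlier work: Lemma \ref{easy}, from [JM12] (see also [FMS19]), and the estimate of test functions in Lemma \ref{test}, from [M12]. Both are proved below.

All comparisons are with the April 2012 text of [M12]. Its arXiv record is also listed under the title \emph{Dimension-free $H^1$-BMO duality}; we have not seen the text bearing that title.

\section{Preliminaries}

\subsection{Semigroups of operators}

A semigroup $T_t=e^{tL}$ is \emph{standard} if it is contractive on every $L_p$, symmetric and strongly continuous on $L_2$, and $T_t1=1$. Its action on $L_\infty$ is the adjoint of its action on $L_1$. It is positive, preserves $\tau$, and is strongly continuous on $L_1$. For $T=T_t$ or $M_t$ we have the Cauchy--Schwarz inequality $|T(ab)|^2\le T|a|^2\cdot T|b|^2$. In particular, for $Q\ge0$,
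\begin{equation}\label{jensen}
T(Q^{1/2})\le (TQ)^{1/2},\qquad \tau (Q^{1/2})\le\tau\big((TQ)^{1/2}\big).
\end{equation}

We keep the standing assumption of [M12] that $T_t\A\subset\A\subset D(L)$ for some weak$^*$ dense $*$-subalgebra $\A$ of $L_\infty$. On $\A$, Meyer's gradient form is given by
\[
2\Gamma(f,g)=L(\bar fg)-(L\bar f)g-\bar fLg .
\]
It is positive, and $\tau\Gamma(f,g)=-\tau(\bar fLg)$. As $\A$ is a core for $L$, the form extends continuously to $D(\sqrt{-L})$, with values in $L_1$ (see [BH91, Chapter I]). Thus $\Gamma(T_sf)=\Gamma(T_sf,T_sf)$ is defined for all $f\in L_2$ and $s>0$. The condition $\Gamma_2\ge0$ means that
\begin{equation}\label{G2}
\Gamma(T_tf)\le T_t\Gamma(f)
\end{equation}
on $\A$, and hence on $D(\sqrt{-L})$. We assume it from now on.

Put $V_t(f)=T_t|f|^2-|T_tf|^2$. Directly from this definition,
\begin{equation}\label{cocycle}
V_{s+t}(f)=T_tV_s(f)+V_t(T_sf).
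\end{equation}
For $f\in\A$, the derivative of $s\mapsto T_{t-s}|T_sf|^2$ is $-2T_{t-s}\Gamma(T_sf)$. This gives Meyer's formula
\begin{equation}\label{meyer}
V_t(f)=2\int_0^tT_{t-s}\Gamma(T_sf)\,ds .
\end{equation}
It holds for all $f\in L_2$, since both sides are continuous from $L_2$ to $L_1$. Inserting \eqref{G2}, we get
\begin{equation}\label{rev}
2t\,\Gamma(T_tf)\le V_t(f),\qquad V_t(T_sf)\le T_sV_t(f).
\end{equation}

To pass from $L_2\cap L_\infty$ to $L_\infty$, we take sets $E_n\uparrow\Omega$ of finite measure and use that
\begin{equation}\label{cut}
V_t(g1_{E_n})\to V_t(g)\quad\text{boundedly a.e., for } g\in L_\infty .
\end{equation}

\subsection{BMO spaces associated with semigroups of operators}

\begin{lemma}\label{easy}
For $g\in L_\infty$ we have $\|g\|_{\bmo}\le(2+\sqrt2)\|g\|_{\BMO}$.
\end{lemma}

\begin{proof}
By \eqref{cocycle} and \eqref{rev}, $2V_t(T_tg)\le V_{2t}(g)$. This holds first on $L_2$, and then on $L_\infty$ by the approximation above. Since $V_t(\cdot)^{1/2}$ is subadditive,
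\[
V_t(g)^{1/2}\le V_t(g-T_tg)^{1/2}+V_t(T_tg)^{1/2}\le\|g\|_{\BMO}+2^{-1/2}\|g\|_{\bmo}.
\]
Take the supremum, and note that $\|g\|_{\bmo}\le\|g\|_\infty<\infty$.
\end{proof}

As is customary in this setting, the Banach spaces $\bmo$ and $\BMO$ are weak$^*$ completions of $L_\infty$. We use the construction of [FMS19, Section 2.3]. For $f\in L_1$ set
\[
\|f\|_*=\sup\{|\tau(fg)|: g\in L_\infty,\ \|g\|_{\bmo}\le1\},\qquad X=\{f\in L_1:\|f\|_*<\infty\}.
\]
The unit ball of $\bmo$ consists of the pointwise limits on $X$ of nets $\tau(\cdot\,g_i)$, with $g_i\in L_\infty$ and $\|g_i\|_{\bmo}\le1$. The pairing with such a limit $g$ is still written $\tau(fg)$. By the bipolar theorem, $\bmo=X^*$. The space $\BMO$ is obtained in the same way from $\|\cdot\|_{\BMO}$.

\begin{remark}
Let $g$ be an unbounded function with $T_t|g|^2<\infty$ a.e.\ and $\|g\|_{\bmo}<\infty$. Since $V_t(g)=\inf_{c\in\mathbb Q+i\mathbb Q}T_t|g-c|^2$, the $1$-Lipschitz truncations $g\min(1,n/|g|)$ do not increase the seminorm. Hence Theorem \ref{A} also applies to $g$, with the ordinary integral, whenever $fg\in L_1$.
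\end{remark}

\subsection{Hardy spaces}

Let $S_{h,b}(f)$ and $G_{h,b}(f)$ be the square functions with the integration restricted to $[h,b]$. They are sublinear in $f$, and
\begin{equation}\label{shift}
T_t\big(S_{h,b}(T_tf)^2\big)=S_{h+t,b+t}(f)^2,\qquad G_{h,b}(T_tf)=G_{h+t,b+t}(f).
\end{equation}
With \eqref{jensen}, this shows that $T_t$ is a contraction for both Hardy norms.

The space $H_1^S$ consists of the $f\in L_1$ for which $S(f)$ is defined and integrable, and likewise for $H_1^G$. In general the square functions are defined for $f\in L_1\cap L_2$, and Theorem \ref{A} passes from these functions to their completion. Under (ii) we shall see that they are defined on all of $L_1$, and we prove both theorems in that generality.

Both square functions vanish on invariant functions, so we work modulo these. The proof of Theorem \ref{A} shows that each class in $H_1^S$ has exactly one \emph{normalized} representative, meaning that $\|T_tf\|_1\to0$ as $t\to\infty$. This is the representative used in $\tau(fg)$. For $f\in L_2$ it is the one orthogonal to $\ker L$.

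\section{Proof of Theorems \ref{A} and \ref{B}}

The first lemma is Theorem \ref{A} on a bounded time interval.

\begin{lemma}\label{key}
Let $0<h<b<\infty$, and let $f\in L_1\cap L_2$ with $S_{h,b}(f)\in L_1$. Then $\|G_{h,b}(f)\|_1\le\sqrt2\,\|S_{h,b}(f)\|_1$, and for $g\in L_\infty$,
\[
|\tau(\bar g\,(T_{2h}f-T_{2b}f))|^2\le 4\sqrt2\,\|G_{h,b}(f)\|_1\|S_{h,b}(f)\|_1\|g\|_{\bmo}^2 .
\]
\end{lemma}

\begin{proof}
Write $G_s=G_{s,b}(f)$, and define
\[
W_s=\Big(\int_{\max(s,h)}^bT_{y-s}\Gamma(T_yf)\,dy\Big)^{1/2}\quad(0\le s\le b),\qquad W_s=0\quad(s>b).
\]
Then $W_0=S_{h,b}(f)$ and $T_t(W_{s+t}^2)\le W_s^2$. By \eqref{jensen}, $T_tW_{s+t}\le W_s$. Therefore $\tau W_s\le\tau W_0$, and
\begin{equation}\label{nu}
\nu_s:=\frac{W_s-T_hW_{s+h}}h\ge0,\qquad
\int_0^b\tau\nu_s\,ds=\frac1h\int_0^h\tau W_s\,ds\le\tau W_0 .
\end{equation}
For $h\le s\le b$, \eqref{G2} gives
\begin{equation}\label{GW}
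W_s^2\ge\int_s^b\Gamma(T_{2y-s}f)\,dy\ge\tfrac12G_s^2 .
\end{equation}
The case $s=h$ proves the first assertion.

Suppose for now that $g\in L_2\cap L_\infty$. By \eqref{rev} and \eqref{cocycle},
\[
2h\,\Gamma(T_{s+h}g)\le V_{s+h}(g)-T_hV_s(g).
\]
Multiply by $W_{s+h}/h$, integrate over $\Omega\times(0,\infty)$, and use the symmetry of $T_h$. We obtain
\begin{equation}\label{carl}
2\int_h^b\tau(\Gamma(T_sg)W_s)\,ds\le\int_0^b\tau(V_s(g)\nu_s)\,ds .
\end{equation}
Since $\partial_sG_s^2=-\Gamma(T_sf)$, we have $\int_h^b\Gamma(T_sf)G_s^{-1}ds=2G_h$, with the convention $0/0=0$. The Cauchy--Schwarz inequality, \eqref{GW} and \eqref{carl} now yield
\begin{align*}
|\tau(\bar g\,(T_{2h}f-T_{2b}f))|^2
&=4\Big|\int_h^b\tau\Gamma(T_sg,T_sf)\,ds\Big|^2\\
&\le4\int_h^b\tau(\Gamma(T_sf)G_s^{-1})\,ds\int_h^b\tau(\Gamma(T_sg)G_s)\,ds\\
&\le4\sqrt2\,\|G_h\|_1\int_0^b\tau(V_s(g)\nu_s)\,ds .
\end{align*}
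By \eqref{cut}, the inequality between the first and last terms extends to all $g\in L_\infty$. By \eqref{nu}, the last integral is at most $\|g\|_{\bmo}^2\,\tau W_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $S(f)\in L_1$. Taking the supremum over $\|g\|_\infty\le1$ in Lemma \ref{key} gives
\[
\|T_{2h}f-T_{2b}f\|_1\le2^{3/2}\|S_{h,b}(f)\|_1 .
\]
The right side tends to $0$ as $h,b\to\infty$. So $T_tf$ converges in $L_1$ to an invariant function $f_\infty$, and $f-f_\infty$ is the normalized representative. Now let $h\to0$ and $b\to\infty$ in Lemma \ref{key}. This proves both inequalities for $g\in L_\infty$, and they pass to weak$^*$ limits.
\end{proof}

For the rest of this section we assume (i) and (ii). The letter $C$ denotes constants depending only on $c_3,c_4,r$. By (i), every function $a-T_ta$ with $a\in L_1$ is normalized.

\begin{lemma}\label{test}
For $f,a\in L_1\cap L_2$ and $t>0$,
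\begin{align}
\|S_{2t,4t}(f)\|_1&\le\sqrt2\,c_4\|T_tf\|_1,\label{window}\\
\|S(a-T_ta)\|_1&\le C\,\|(M_{4t}|a|^2)^{1/2}\|_1.\label{atom}
\end{align}
\end{lemma}

\begin{proof}
The substitution $\theta=2s+v$ and \eqref{meyer} give
\begin{equation}\label{local}
M_t\big(S_{0,t}(f)^2\big)=\frac1t\int_0^t\!\!\int_0^tT_{s+v}\Gamma(T_sf)\,dv\,ds
\le\frac1{2t}\int_0^{3t}V_\theta(f)\,d\theta\le\frac1{2t}\int_0^{3t}T_\theta|f|^2d\theta .
\end{equation}
By \eqref{shift}, it follows that
\[
M_{2t}\big(S_{2t,4t}(f)^2\big)\le\frac1{4t}\int_{2t}^{8t}T_\theta|T_{2t}f|^2d\theta\le2M_{8t}\big(T_t|T_tf|\big)^2 .
\]
Then \eqref{jensen} and (ii) give \eqref{window}.

Now take $f=a-T_ta$. Since $|f|^2\le2|a|^2+2T_t|a|^2$, the right side of \eqref{local} is at most $8M_{4t}|a|^2$. By \eqref{jensen}, this bounds $\|S_{0,t}(f)\|_1$ as required. For the remaining part, \eqref{window} and (i) give
\[
\sum_{j\ge0}\|S_{2^jt,2^{j+1}t}(f)\|_1\le\sqrt2\,c_3c_4\sum_{j\ge0}2^{(1-j)r}\|a\|_1 .
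\]
Finally, $\|a\|_1\le\|(M_{4t}|a|^2)^{1/2}\|_1$ by \eqref{jensen}.
\end{proof}

By \eqref{window} and Lemma \ref{key}, the sublinear maps $S_{h,b}$ and $G_{h,b}$, $0<h<b<\infty$, are bounded for the $L_1$ norm. They therefore extend by continuity to $L_1$, and their suprema over $h,b$ define $S$ and $G$ there. Lemma \ref{key} and the contractivity of $T_t$ extend by continuity. Hence Theorem \ref{A} holds, with the same proof, for all $f\in L_1$ with $S(f)\in L_1$.

\begin{lemma}\label{emb}
Let $0\le F\in L_\infty$ and $\theta,\kappa>0$ satisfy $\int_0^\theta T_sF\,ds\le\kappa$. Then for $u\in L_2$,
\[
\int_0^\theta T_{\theta-s}\big(|T_su|^2F\big)\,ds\le4\kappa\,T_\theta|u|^2 .
\]
\end{lemma}

\begin{proof}
For $0\le s\le\theta$ put $A_s=\kappa+\int_0^sT_vF\,dv$ and $\Phi_s=|T_su|^2/A_s$. We have $\kappa\le A_s\le2\kappa$ and $T_hA_s=A_{s+h}-hM_hF$. By the Cauchy--Schwarz inequality,
\[
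T_h\Phi_s\ge\frac{|T_{s+h}u|^2}{A_{s+h}-hM_hF}\ge\Phi_{s+h}+\frac h{4\kappa^2}|T_{s+h}u|^2M_hF .
\]
Apply $T_{\theta-s-h}$ and integrate over $0<s<\theta-h$. The terms with $\Phi$ telescope, leaving
\[
\int_h^\theta T_{\theta-s}\big(|T_su|^2M_hF\big)\,ds\le\frac{4\kappa^2}h\int_0^hT_{\theta-s}\Phi_s\,ds\le4\kappa\,T_\theta|u|^2 .
\]
As $h\to0$, $M_hF\to F$ weak$^*$ and boundedly. So the left side converges weakly in $L_1$ to the integral in the statement.
\end{proof}

\begin{lemma}\label{conv}
Let $g\in L_\infty$, and suppose that $|\tau(fg)|\le N\|S(f)\|_1$ for all normalized $f\in H_1^S$. Then $\|g\|_{\BMO}\le CN$.
\end{lemma}

\begin{proof}
The number $B=\|g\|_{\BMO}$ is finite, and we may assume $B>0$. Fix $t>0$, and put $\psi=g-T_tg$ and $F=|\psi|^2$. Since $|T_sg-T_{2s}g|\le B$ for every $s$, we have $|\psi|\le|g-T_{2^{-j}t}\,g|+jB$. Hence
\begin{equation}\label{log}
\|T_sF\|_\infty\le(j+1)^2B^2\qquad\text{for } s\ge2^{-j}t,\quad j=0,1,2,\dots
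\end{equation}
In particular,
\[
\int_0^{8t}T_sF\,ds\le\Big(7+\sum_{j\ge1}2^{-j}(j+1)^2\Big)tB^2=18tB^2 .
\]

Choose $0<\varepsilon\le1$ with $4c_3(2\varepsilon)^r\le\frac12$. Let $0\le k\in L_1\cap L_2$ with $\tau k=1$, and set
\[
u=T_tk,\qquad a=\bar\psi\,M_{\varepsilon t}u .
\]
Then $|a|^2\le\frac1{\varepsilon t}\int_0^{\varepsilon t}|T_su|^2F\,ds$. Lemma \ref{emb} with $\kappa=18tB^2$ gives
\[
M_{4t}|a|^2\le\frac1{4\varepsilon t^2}\int_0^{8t}\!\!\int_0^\theta T_{\theta-s}\big(|T_su|^2F\big)\,ds\,d\theta
\le\frac{144B^2}\varepsilon\,M_{8t}|T_tk|^2 .
\]
By \eqref{atom} and (ii), $\|S(a-T_ta)\|_1\le CB$. Therefore
\[
\tau(k\,M_{\varepsilon t}T_tF)=\tau(a\psi)=\tau((a-T_ta)g)\le CNB .
\]
As $k$ is arbitrary, $\|M_{\varepsilon t}T_tF\|_\infty\le CNB$. On the other hand, the adjoint of (i) at time $t/2$, together with \eqref{log}, gives
\[
\|T_tF-M_{\varepsilon t}T_tF\|_\infty\le c_3(2\varepsilon)^r\|T_{t/2}F\|_\infty\le\tfrac12B^2 .
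\]
Adding these bounds and taking the supremum over $t$, we find $B^2\le CNB+\frac12B^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $g\in L_\infty$, Theorem \ref{A} and Lemmas \ref{easy} and \ref{conv} give
\begin{equation}\label{chain}
\|g\|_{(H_1^S)^*}\simeq\|g\|_{\bmo}\simeq\|g\|_{\BMO}.
\end{equation}
Thus $\bmo=\BMO$. The other assertions follow from \eqref{chain} by approximation.

Let $D_n=T_{1/n}-T_n$ for $n\ge2$. This operator has norm at most $2$ on $L_1$, $H_1^S$ and $H_1^G$. With $t=1/n$ we have $D_n=(I-T_t)T_t\sum_{j=0}^{n^2-2}T_{jt}$. By \eqref{atom} and (ii), $D_n$ maps $L_1$ boundedly into $H_1^S$, and its values are normalized.

Fix $0<h<b<\infty$. If $f\in L_1\cap L_2$, then by the spectral theorem
\[
\|S_{h,b}(f-D_nf)\|_2^2=\int_h^b\|\sqrt{-L}\,T_s(f-D_nf)\|_2^2\,ds\to0 .
\]
Since $S_{h,b}$ is bounded on $L_1$, it follows by density that $S_{h,b}(f-D_nf)\to0$ in measure for every $f\in L_1$. Fatou's lemma and monotone convergence give
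\begin{equation}\label{fatou}
\|S(f)\|_1\le\liminf_n\|S(D_nf)\|_1,\qquad f\in L_1 .
\end{equation}

Given $f\in L_1$ and $n$, choose $\ell$ in the unit ball of $(H_1^S)^*$ with $\ell(D_nf)=\|S(D_nf)\|_1$. The functional $\ell\circ D_n$ is bounded on $L_1$, so it equals $\tau(\cdot\,g)$ for some $g\in L_\infty$. Its norm on $H_1^S$ is at most $2$, so $\|g\|_{\bmo}\le C$ by \eqref{chain}. Thus $\|S(D_nf)\|_1=\tau(fg)\le C\|f\|_*$, and \eqref{fatou} yields
\begin{equation}\label{predual}
\|S(f)\|_1\le C\|f\|_*,\qquad f\in L_1 .
\end{equation}
Every $f\in X$ is also normalized. Indeed, for $g\in L_\infty$, a weak$^*$ cluster point $g'$ of $M_tg$ as $t\to\infty$ is invariant. So $\|g'\|_{\bmo}=0$ by Lemma \ref{easy}, and $\tau(f_\infty g)=\tau(fg')=0$. By \eqref{predual} and Theorem \ref{A}, we conclude that $H_1^S=X$ with equivalent norms. Hence $(H_1^S)^*=\bmo$ under the pairing $\tau(fg)$.

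Finally, let $f\in H_1^G$. Applying \eqref{predual} and Theorem \ref{A} to $D_nf$, we get
\[
\|S(D_nf)\|_1\le C\|S(D_nf)\|_1^{1/2}\|G(D_nf)\|_1^{1/2}.
\]
The left side is finite, so $\|S(D_nf)\|_1\le C\|G(f)\|_1$. By \eqref{fatou}, $\|S(f)\|_1\le C\|G(f)\|_1$. The reverse inequality is contained in Lemma \ref{key}.
\end{proof}

\section{Extension to the noncommutative setting}

Let $\mathcal M$ be a sigma-finite von Neumann algebra with a normal semifinite faithful trace $\tau$. Let $(T_t)$ be a standard semigroup of completely positive maps on $\mathcal M$, with a gradient form as in Section 1.1. We replace $\bar f$ by $f^*$ and read $|f|^2$ as $f^*f$. The same argument gives the noncommutative duality inequality of [M12, Section 3].

\begin{theorem}
If $\Gamma_2\ge0$, the inequalities of Theorem \ref{A} hold for the pairing $\tau(g^*f)$.
\end{theorem}

\begin{proof}
It suffices to check Lemma \ref{key}. The Kadison--Schwarz inequality and the operator monotonicity of the square root give \eqref{jensen}, $T_tW_{s+t}\le W_s$ and $G_s\le\sqrt2\,W_s$. So \eqref{nu} and \eqref{carl} are unchanged.

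In the Cauchy--Schwarz step, replace $G_s$ by $R_s=(G_s^2+\delta^2)^{1/2}$ with $\delta>0$. The matrices $[\Gamma(x_i,x_j)]_{i,j=1}^2$ are positive, so
\[
|\tau\Gamma(T_sg,T_sf)|^2\le\tau(\Gamma(T_sf)R_s^{-1})\,\tau(\Gamma(T_sg)R_s).
\]
The chain rule under the trace gives $\frac d{ds}\tau(R_s-\delta)=-\frac12\tau(\Gamma(T_sf)R_s^{-1})$. Since $R_s\le G_s+\delta$, the integral of the first factor over $[h,b]$ is at most $2\tau G_h$. The integral of the second is at most $\int_h^b\tau(\Gamma(T_sg)G_s)\,ds+\delta\|g\|_2^2$. Now let $\delta\to0$.

Lastly, in \eqref{cut} use $ge_n$, where the $e_n\uparrow1$ are projections of finite trace. Then $V_s(ge_n)\to V_s(g)$ weak$^*$ and boundedly, which is all that the proof requires.
\end{proof}

The noncommutative counterpart of Theorem \ref{B} in [M12] assumes a stronger form of (ii), which already removes the need for a John--Nirenberg inequality. We do not revisit that variant.

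\end{document}
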